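\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}

\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\Ana}{\varSigma^1_1}
\newcommand{\Hyp}{\varDelta^1_1}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\ZF}{\mathrm{ZFC}^-}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\pt}{\medskip\noindent$\bullet$\ }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Effective Complexities of $\omega$-Powers\\ and the Power Set Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a recursive ordinal $\zeta$, let $L_{\mu_\zeta}$ be the least transitive model of set theory without the power set axiom in which $\aleph_\zeta$ exists. We attach to $\zeta$ an explicit Wadge class $\mathbf\Lambda_\zeta$. Every Borel set outside $\mathbf\Lambda_\zeta$ with a code in $L_{\mu_\zeta}$ is Wadge equivalent to the $\omega$-power of a one-counter language. In the other direction, for $\zeta\geq1$, $\mathbf\Lambda_\zeta$ is the largest Borel Wadge class in which all $\omega$-powers of recursive languages have a code in $L_{\mu_\zeta}$. It follows that, for recursive $\xi$, some recursive language has a $D_{\mu_\zeta}(\bS\xi)$-complete $\omega$-power exactly when $\xi>1+\zeta$. In particular, these $\omega$-powers miss some Borel Wadge degrees of context-free $\omega$-languages. The same method shows that a non-Borel $\omega$-power is hard for every Borel class. So if $V=L$, some analytic set is Wadge equivalent to no $\omega$-power at all.
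\end{abstract}

\noindent{\bf Keywords.} $\omega$-power, Wadge degree, one-counter language, effective descriptive set theory, minimal model.

\medskip\noindent{\bf 2020 Mathematics Subject Classification.} Primary: 03E15. Secondary: 03E45, 03D05, 68Q45.

\section{Introduction.}

A dictionary, or language, is a set of finite words over a finite alphabet. The empty word plays no role here, and we always remove it.

\begin{defi}
The $\omega$-power of $A\subseteq2^{<\omega}$ is $A^\infty:=\{a_0a_1\ldots\in2^\omega\mid\forall i\in\omega\ \ a_i\in A\}$.
\end{defi}

Such a set is analytic, and Finkel \cite{Fin03} showed that it can be analytic-complete. Finkel and Lecomte \cite{FL09} found complete $\omega$-powers for all the classes $\bS\xi$ and $\bP\xi$, and for some classes of differences. For $\bS\xi$ and $\bP\xi$ with $\xi<\ck$, their dictionaries are recursive.

Later work produced simpler dictionaries at the finite Borel levels. One-counter languages suffice for $\bS n$ and $\bP n$ \cite{FL21} and for $D_{2n-1}(\bP k)$ \cite{DFL}, and regular languages suffice for the finite differences of open sets \cite{FL24}. Vishnikin \cite{Vis} built $\omega$-powers of infinite difference rank in $\bD2$ and in $\bD3$. The general problem is the following.

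\medskip
\centerline{Which Wadge degrees contain the $\omega$-power of a recursive dictionary?}
\medskip

If $A$ is recursive, then $A^\infty$ is in the effective class $\Ana$. Finkel \cite{Fin06} proved that every Borel $\Ana$ set is Wadge equivalent to a set accepted by a one-counter B\"uchi automaton, hence to a finite union of sets $UV^\infty$ with $U,V$ context-free. One may therefore expect $\omega$-powers alone to reach all these degrees. We will see that they reach far beyond the hyperarithmetical ones, but not all of them. How far they go is measured by iterations of the power set operation, one for each Borel level.

\head{Notation.} $\ZF$ is ZFC without the power set axiom, formulated with collection and the well-ordering principle. Let $\zeta<\ck$. We denote by $\mu_\zeta$ the least ordinal such that $M_\zeta:=L_{\mu_\zeta}$ satisfies $\ZF+$ ``$\aleph_\zeta$ exists'', and by $\tau_\zeta\in2^\omega$ the first order theory of $M_\zeta$. The ordinal $\mu_\zeta$ is countable, and every real of $M_\zeta$ is recursive in $\tau_\zeta$. The reals of $M_0$ already form the whole ramified analytical hierarchy. We set
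$$\mathbf\Lambda_\zeta:=\begin{cases}D_2(\bS{1+\zeta+1})&\text{if $\zeta$ is zero or a successor,}\\ \bS{\zeta+1}&\text{if $\zeta$ is a limit.}\end{cases}$$

\begin{thm}\label{exist}
Let $\zeta<\ck$, and let $B\subseteq2^\omega$ be a $\Hyp(\tau_\zeta)$ set, for instance a set with a Borel code in $M_\zeta$. If $B\notin\mathbf\Lambda_\zeta$, then there is a one-counter language $A\subseteq2^{<\omega}$ such that $A^\infty$ is Wadge equivalent to $B$. Moreover, $A^\infty$ has no Borel code in $M_\zeta$.
\end{thm}

No closure property is required of the Wadge class of $B$, which may be self-dual. The case $\zeta=0$ covers, among others, all the classes $D_\eta(\bS\xi)$ and their duals for $3\leq\xi\leq\mu_0$ and $1\leq\eta\leq\mu_0$. The converse result is the following.

\begin{thm}\label{bound}
Let $\zeta<\ck$, and let $A\subseteq2^{<\omega}$ belong to $M_\zeta$, as every recursive dictionary does. Assume that $A^\infty\in\mathbf\Lambda_\zeta$ if $\zeta\geq1$, and that $A^\infty\in\bS2$ if $\zeta=0$. Then $A^\infty$ has a Borel code in $M_\zeta$.
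\end{thm}

By Theorem \ref{exist}, this fails for the dual class of $\mathbf\Lambda_\zeta$. So for $\zeta\geq1$ no larger Wadge class can replace $\mathbf\Lambda_\zeta$. Together, the two theorems give exact thresholds in the difference hierarchies.

\begin{cor}\label{exact}
(a) Let $\zeta<\ck$ and $1\leq\xi<\ck$. The following are equivalent:

\smallskip
(1) some one-counter language has a $D_{\mu_\zeta}(\bS\xi)$-complete $\omega$-power,

(2) some recursive language has a $D_{\mu_\zeta}(\bS\xi)$-complete $\omega$-power,

(3) $\xi>1+\zeta$.

\smallskip\noindent (b) Let $1\leq\eta<\omega_1$. Some recursive (equivalently, one-counter) language has a $D_\eta(\bS n)$-complete $\omega$-power for some finite $n\geq1$ if and only if $\eta<\sup_{n\in\omega}\mu_n$.

\smallskip\noindent (c) For all $\zeta,\xi$ as in (a), some one-counter B\"uchi automaton accepts a $D_{\mu_\zeta}(\bS\xi)$-complete set.
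\end{cor}

Thus the expectation above already fails in $\bD2$, for the class $D_{\mu_0}(\bS1)$. Our last result concerns arbitrary dictionaries.

\begin{thm}\label{nonborel}
(a) If $A^\infty$ is not Borel, then every Borel subset of $2^\omega$ is Wadge reducible to $A^\infty$.

\smallskip\noindent (b) The statement ``every non-Borel analytic subset of $2^\omega$ is Wadge equivalent to an $\omega$-power'' fails if $\omega_1^{L[\beta]}=\omega_1$ for some real $\beta$, and holds if there is a measurable cardinal.
\end{thm}

Several earlier ideas are used. Passing a state from one word to the next by cutting a block is due to Finkel and Lecomte \cite{FL09}. The simulation of counters on long blocks, with an open set of ill-formed words added, comes from \cite{Fin06}; ill-formed prefixes are also added to a dictionary in \cite{Vis}. The use of theories of minimal models goes back to Friedman's work on Borel determinacy \cite{Fri} and to its refinement by Martin. The proof of Theorem \ref{bound} combines Lecomte's rank \cite{Lec}, the counting of types behind Stern's absoluteness principle \cite{Ste,Hjo}, and the classical argument for the undefinability of well-order in infinitary logic. The same pattern of classes as in the definition of $\mathbf\Lambda_\zeta$ occurs for isomorphism relations in \cite{HKL}.

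\medskip The plan is the following.

\pt Section 2 states the results that we quote and proves three lemmas on Wadge reducibility.

\pt Section 3 turns effective graphs into one-counter languages.

\pt Section 4 contains the proof of Theorem \ref{exist}.

\pt Section 5 contains the proofs of Theorem \ref{bound} and Corollary \ref{exact}.

\pt Section 6 deals with non-Borel $\omega$-powers.

\section{Descriptive set theory background.}

\noindent\underline{\bf Basic facts and notation.}

\pt We follow \cite{Kec,Mos}, and \cite{Jec} for forcing and absoluteness. We write $s\prec x$ if $s$ is a prefix of $x$ (possibly equal to $x$), and $x-s$ for what remains of $x$. We set $N_s:=\{x\mid s\prec x\}$ and $B_s:=\{x\mid sx\in B\}$. The classes $D_\eta(\bS\xi)$ form the difference hierarchy \cite[22.E]{Kec}. In particular, $D_2(\bS\xi)$ consists of the intersections of a $\bS\xi$ set with a $\bP\xi$ set.

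\pt If $X$ is a closed set of infinite words over a finite alphabet and $E\subseteq X$, then $(X,E)\leq_WB$ means that $E=f^{-1}(B)$ for some continuous $f$ defined on $X$. We omit $X$ when it is the whole space. On Borel sets, $\leq_W$ is well-founded, and Wadge's lemma holds: $E\leq_WB$ or $B\leq_W\neg E$ \cite[21.E]{Kec}.

We call a set \emph{elementary} if it is a finite Boolean combination of open sets. By Wadge's lemma, an elementary set reduces to every non-elementary Borel set.

\pt A \emph{one-counter language} is accepted, by final state, by a non-deterministic finite automaton with one counter that can be tested for zero. Our automata read one letter at each step. They may change the counter by a bounded amount, which adds no power, since a remainder can be kept in the state.

\medskip We quote four results.

\begin{thm}[Louveau \cite{Lou}]\label{lou}
If $\xi<\omega_1^\beta$, then every set in $\Hyp(\beta)\cap\bS\xi$ has a $\bS\xi$ code in $\Hyp(\beta)$.
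\end{thm}

\begin{thm}[Finkel--Lecomte {\cite[Theorem 4.1]{FL09}}]\label{kur}
From a $\bP\eta$ code of $P\subseteq2^\omega$ one can compute, recursively, codes of a closed set $F\subseteq\omega^\omega$ and of a continuous bijection $f:F\to P$ whose inverse is $\bS\eta$-measurable.
\end{thm}

\begin{thm}[Louveau--Saint Raymond \cite{LSR}]\label{lsr}
Let $\xi\geq3$, and let $E,Z\subseteq2^\omega$ be disjoint analytic sets. If no $\bS\xi$ set contains $Z$ and is disjoint from $E$, then every $\bS\xi$ subset of $2^\omega$ is Wadge reducible to $E$.
\end{thm}

\begin{thm}[Jensen \cite{Jen}, see also \cite{SZ}]\label{jen}
If $\kappa$ is an uncountable successor cardinal of $J_\alpha$, then $J_\kappa=L_\kappa$ is a model of $\ZF$.
\end{thm}

\noindent\underline{\bf Three lemmas on Wadge reducibility.}

\begin{lem}\label{open}
Let $B\subseteq2^\omega$ be Borel and not elementary, $F\subseteq\Sigma^\omega$ be closed, and $(F,E)\leq_WB$. Then $E\cup(\Sigma^\omega\setminus F)\leq_WB$.
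\end{lem}

\head{Proof.} We first show that $B^+:=B\cup(3^\omega\setminus2^\omega)$ reduces to $B$. Players I and II alternately play the digits of $z\in3^\omega$ and $x\in2^\omega$, and II wins if $z\in B^+\Leftrightarrow x\in B$. By Borel determinacy it is enough to refute a winning strategy for I.

Such a strategy gives $f:2^\omega\to3^\omega$ such that $f(x)\restriction(n+1)$ depends only on $x\restriction n$, and $f(x)\in B^+\Leftrightarrow x\notin B$. Put $X_0:=2^\omega$ and $X_{n+1}:=f^{-1}(X_n)$. These compact sets decrease. By induction on $n$, membership in $B$ is constant on $X_n\setminus X_{n+1}$. As $B$ is not elementary, no $X_n$ is empty. So $f$ is a contraction of the non-empty compact set $\bigcap_nX_n$. Its fixed point satisfies $x\in B\Leftrightarrow x\notin B$, which is absurd.

Now let $g:F\to2^\omega$ reduce $E$ to $B$; we may assume that $F\neq\emptyset$. For $u\notin F$, let $n$ be maximal such that $N_{u\restriction n}$ meets $F$, and let $s$ be the longest word of length at most $n$ with $g[F\cap N_{u\restriction n}]\subseteq N_s$. Put $g(u):=s222\ldots$ This extension is continuous, and reduces $E\cup(\Sigma^\omega\setminus F)$ to $B^+$.\fin

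We say that $B\subseteq2^\omega$ is \emph{pointed}, with \emph{base point} $b\in2^\omega$, if $B\leq_WB_{b\restriction n}$ for every $n$.

\begin{lem}\label{split}
If $B\subseteq2^\omega$ is Borel, then $2^\omega$ has a finite partition into sets $N_s$ such that each $B_s$ is pointed.
\end{lem}

\head{Proof.} We use induction on the Wadge degree. If $B$ is not pointed, then each point has a prefix $s$ with $B_s<_WB$. Finitely many of these $N_s$ partition $2^\omega$, and the induction hypothesis applies to each $B_s$.\fin

\begin{lem}\label{glue}
Let $B$ be pointed with base point $b$, let $F\subseteq X\subseteq\Sigma^\omega$ be closed, and let $E\subseteq X$. Assume that $z\in E\Leftrightarrow b\in B$ for each $z\in F$, and that each $z\in X\setminus F$ has a prefix $s$ with $(X\cap N_s,E\cap N_s)\leq_WB$. Then $(X,E)\leq_WB$.
\end{lem}

\head{Proof.} Consider the minimal $s$ such that $N_s\cap F=\emptyset$ and $(X\cap N_s,E\cap N_s)\leq_WB$. The sets $X\cap N_s$ partition $X\setminus F$. On each of them choose a reduction to $B$ with values in $N_{b\restriction|s|}$, and send $F$ to $b$. If $z'\in X\setminus F$ shares $n$ letters with a point of $F$, then its word $s$ is longer than $n$. So the map is also continuous at the points of $F$.\fin

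\section{From graphs to one-counter languages.}

\head{Notation.} A \emph{graph} consists of a recursive set $V$ of vertices and a set $R\subseteq V\times V\times2^{<\omega}$. Its complexity is that of $R$. For $x\in2^\omega$, we write $v\to_xv'$ if $(v,v',s)\in R$ for some $s\prec x$. We set
$$E_v:=\{x\in2^\omega\mid\text{there is an infinite path }v\to_xv_1\to_xv_2\to_x\ldots\}.$$

The hypothesis of the next result bears on all the vertices, because the $\omega$-power will contain a copy of each $E_v$.

\begin{thm}\label{sim}
Consider a recursively enumerable graph on $\omega\times I$, where $I$ is a finite non-empty set of colours. Let $B$ be Borel. For $c\in I$, let $B^c\leq_WB$ be pointed and not elementary, with $E_{(n,c)}\leq_WB^c$ for every $n$. Then there is a one-counter language $A\subseteq2^{<\omega}$ such that $A^\infty\leq_WB$ and each $E_v$ is the preimage of $A^\infty$ by a recursive map.
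\end{thm}

We first show that an $\omega$-power can keep track of a colour and ignore ill-formed words.

\begin{lem}\label{code}
Let $\Sigma$ and $C$ be finite, and let $W$ and $\pi_{c,c'}$ ($c,c'\in C$) be one-counter languages over $\Sigma$. Let $K$ be the set of $z\in\Sigma^\omega$ with no factor in $W$. Let $H_c$ be the set of $z\in K$ of the form $a_0a_1\ldots$, where $a_i\in\pi_{c_i,c_{i+1}}$ for some sequence $(c_i)$ with $c_0=c$. Then there are a one-counter language $A\subseteq2^{<\omega}$ and recursive injections $\psi_c:\Sigma^\omega\to2^\omega$ with disjoint ranges such that
$$2^\omega\setminus A^\infty=\bigcup_{c\in C}\psi_c[K\setminus H_c].$$
\end{lem}

\head{Proof.} Let $C=\{0,\ldots,k-1\}$. Choose distinct binary words $m_c$ ($c\in C$) and $\overline e$ ($e\in\Sigma$), of the same length and all beginning with $01$. Put $m:=m_0\ldots m_{k-1}$ and
$$\begin{aligned}
\psi_c(e_0e_1\ldots)&:=m_c\ldots m_{k-1}\,\overline{e_0}\,m\,\overline{e_1}\,m\ldots,\\
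\psi_{c,c'}(e_0\ldots e_l)&:=m_c\ldots m_{k-1}\,\overline{e_0}\,m\ldots m\,\overline{e_l}\,m_0\ldots m_{c'-1}.
\end{aligned}$$
Thus $\psi_c(az)=\psi_{c,c'}(a)\psi_{c'}(z)$. Let $K':=\bigcup_c\psi_c[K]$. Let $A_0$ consist of the binary words that have no extension in $\bigcup_c\psi_c[\Sigma^\omega]$, or have a prefix $\psi_{c,0}(uw)$ with $w\in W$. Then $x\notin K'$ exactly when $x$ has a prefix in $A_0$. The language $A:=A_0\cup\bigcup_{c,c'}\psi_{c,c'}[\pi_{c,c'}]$ is one-counter.

Let $x\notin K'$. All its long enough prefixes are in $A_0$. Of two consecutive tails of $x$, at least one does not begin with $01$, and so is not in $K'$. Hence $x=ax'$ with $a\in A_0$ and $x'\notin K'$. Iterating, we get $x\in A^\infty$.

Let $x=\psi_c(z)$ with $z\in K$. Its prefixes in $A$ are the words $\psi_{c,c'}(a)$ with $a\prec z$ and $a\in\pi_{c,c'}$. The corresponding tail is $\psi_{c'}(z-a)$, and $z-a\in K$. So $x\in A^\infty$ exactly when $z\in H_c$.\fin

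\head{Proof of Theorem \ref{sim}.} We use a non-deterministic program with counters $n_1,\ldots,n_d$, an oracle $x$, and a finite set of states containing $I$. An instruction changes the state and performs one of the following operations: skip, increment $n_i$, decrement $n_i$ (if it is positive), check that $n_i=0$, check that $x(n_1)$ has a given value. A \emph{round} is a non-empty computation that begins and ends in $I$ and does not visit $I$ in between.

\pt We can arrange that the rounds starting in state $c$ with $n_1=n$, whatever the other counters, end exactly in the configurations $(c';m,0,\ldots,0)$ with $(n,c)\to_x(m,c')$. Indeed, the program empties the other counters, saves $n$, guesses $(m,c',s)$, and checks that $s\prec x$. It then runs a procedure that halts if and only if $((n,c),(m,c'),s)\in R$ (see \cite{Min}), and cleans up. We may also assume that the instructions leaving $I$ are skips to states outside $I$, and that each state outside $I$ has a skip to itself.

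\pt Let $2=p_1<\ldots<p_d$ be primes. An integer $N=r\prod_ip_i^{n_i}$, with $r$ prime to all the $p_i$, represents the contents of the counters. Call a binary sequence $y=y(1)y(2)\ldots$ \emph{invariant} if $y(p_iN)=y(N)$ for $N\geq1$ and $2\leq i\leq d$. Put $y^r(n):=y(2^nr)$. If $y$ is invariant, then $y(N)=y^r(n_1)$.

So, with oracle $y^r$, each instruction replaces $N$ with $N'\in\{N,p_iN,N/p_i\}$. It may be subject to a divisibility condition or, when $N'=N$, to a condition on $y(N)$. The factor $r$ never changes.

\pt Let $\Sigma:=\{0,1,\#\}$. The language $W$ consists of the following words, where $w,w'$ are binary:

\smallskip
-- $\#w\#w'$ with $|w'|=|w|+2$, and $\#w\#w'\#$ with $|w'|\leq|w|$,

-- $\#w\#w'$, where $w$ and $w'$ differ at some position present in both,

-- $\#w$, where $|w|=p_iN$ with $i\geq2$, and the $N$-th and last letters of $w$ differ.

\smallskip\noindent Each condition needs a single comparison of lengths, so $W$ is one-counter. Let $K$ be as in Lemma \ref{code}, and let $F$ be the closed set of elements of $K$ with at most one $\#$. The elements of $K\setminus F$ are exactly the words
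$$[v,\ell,y]:=v\ \#\ y(1)\ldots y(\ell)\ \#\ y(1)\ldots y(\ell+1)\ \#\ldots,$$
with $v\in2^{<\omega}$, $\ell\in\omega$ and $y$ invariant.

\pt For $c,c'\in I$, let $\pi_{c,c'}$ be the set of words
$$v_0\ \#\ u_1v_1\ \#\ u_2v_2\ \#\ldots\#\ u_{2k-1}v_{2k-1}\ \#\ u_{2k}\qquad(k\geq1,\ u_j,v_j\in2^{<\omega})$$
for which there is a chain of instructions $\iota_0,\ldots,\iota_{k-1}$ leading from $c$ to $c'$, with no intermediate state in $I$, such that for each $j<k$:

\smallskip
-- $|v_{2j}|\geq1$, and $\iota_j$ replaces $N=|v_{2j}|$ with $N'=|u_{2j+1}|$, any condition on $y(N)$ being checked on the last letter of $u_{2j+1}$,

-- $|u_{2j+2}|=|v_{2j+1}|+1$.

\smallskip\noindent An automaton can guess the instructions, load its counter along each $v_i$, and empty it along $u_{i+1}$. So $\pi_{c,c'}$ is one-counter.

Suppose that such a word is a prefix of $[v,\ell,y]$, and let $v_{2k}$ be the rest of the block containing $u_{2k}$. Blocks number $2j+1$ and $2j+2$ have lengths $\ell+2j$ and $\ell+2j+1$, so $|v_{2j+2}|=|u_{2j+1}|$. Hence the prefixes of $[v,\ell,y]$ in $\pi_{c,c'}$ correspond to the rounds from $c$ to $c'$ whose successive values $N_0=|v|,N_1,\ldots,N_k$ satisfy
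$$N_{j+1}\leq\ell+2j\quad\text{for }j<k.\eqno(1)$$
The remaining tail is $[v_{2k},\ell+2k,y]$, with $1\leq|v_{2k}|=N_k\leq\ell+2k$.

A round begins with a skip, so (1) requires $1\leq|v|\leq\ell$. Conversely, if $1\leq|v|\leq\ell$, then any round satisfies (1) once enough skips have been inserted.

\pt We add a colour $\dagger$, which will take care of $F$. Let $b^c$ be a base point of $B^c$. If $b^c\in B^c$, then $\pi_{c,\dagger}$ is the set of all non-empty words. We put $\pi_{\dagger,\dagger}:=\{0,1\}$, and all the other languages involving $\dagger$ are empty. Lemma \ref{code} gives $A$.

The set $H_\dagger$ is the closed set of words without $\#$. Let $c\in I$. A word of $F$ has no prefix in $\pi_{c,c'}$ with $c'\in I$, so it belongs to $H_c$ exactly when $b^c\in B^c$. A word of $K\setminus F$ has infinitely many $\#$, so no infinite decomposition of it uses $\dagger$. By the previous point,
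$$[v,\ell,y]\in H_c\ \Leftrightarrow\ 1\leq|v|\leq\ell\ \text{ and }\ y^r\in E_{(n_1,c)},\quad\text{where }|v|=r\textstyle\prod_ip_i^{n_i}.\eqno(2)$$

Now (2) and Lemma \ref{glue} give $(K,H_c)\leq_WB^c\leq_WB$. Also $(K,H_\dagger)\leq_WB$. The sets $\psi_c[K]$ form a finite clopen partition of their union $K'$, so $(K',A^\infty\cap K')\leq_WB$. Lemma \ref{open} gives $A^\infty\leq_WB$.

Finally, for $x\in2^\omega$ put $y_x(2^j(2i+1)):=x(j)$. Then $y_x$ is invariant and $y_x^1=x$. By (2), the recursive map $x\mapsto\psi_c([0^{2^n},2^n,y_x])$ reduces $E_{(n,c)}$ to $A^\infty$.\fin

\section{Proof of Theorem \ref{exist}.}

We first describe $B$ by a graph that uses $\tau_\zeta$ as an oracle. The oracle will then be read from the input. The main task is to detect a wrong oracle by a graph all of whose sets $E_v$ are simple.

\begin{lem}\label{graph}
Let $\beta\in2^\omega$, and let $C\subseteq2^\omega$ be $\Hyp(\beta)$ and not open. There is a graph, recursively enumerable in $\beta$, such that $E_v=C$ for some $v$ and $E_v\leq_WC$ for all $v$.
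\end{lem}

\head{Proof.} Let $\xi$ be least with $C\in\bS\xi$, so that $2\leq\xi<\omega_1^\beta$. By Wadge's lemma, every $\bP\eta$ set with $\eta<\xi$ reduces to $C$. By Theorem \ref{lou}, $C=\bigcup_iP_i$, where $P_i\in\bP{\eta_i}$, $\eta_i<\xi$, and the sequence of codes is $\Hyp(\beta)$. Theorem \ref{kur} gives $f_i:F_i\to P_i$. For $u\in\omega^{<\omega}$, the set
$$P_{i,u}:=f_i[F_i\cap N_u]=P_i\setminus f_i[F_i\setminus N_u]$$
is $\bP{\eta_i}$. Take a root, with an edge to each $(i,\emptyset)$, and put $(i,u)\to_x(i,uj)$ when $P_{i,uj}$ meets $N_{x\restriction|u|}$. As $F_i$ is closed and $f_i$ is continuous, $E_{(i,u)}=P_{i,u}$. The set attached to the root is $C$.

This graph $(V,R)$ is $\Ana(\beta)$. So there are trees $S_e$ on $\omega$, uniformly recursive in $\beta$, such that $e\in R$ if and only if $S_e$ has an infinite branch. We take as new vertices the tuples $(v,(e_i,u_i)_{i<n})$ with $u_i\in\omega^{<\omega}$. Along an edge for $x$, each $u_i$ is properly extended inside $S_{e_i}$, $v$ is replaced with some $v'$, and a pair $((v,v',s),\emptyset)$ with $s\prec x$ is appended. The new graph is recursive in $\beta$. The set attached to $(v,(e_i,u_i)_{i<n})$ is $E_v$ if each $u_i$ extends to a branch of $S_{e_i}$, and is empty otherwise.\fin

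\head{Notation.} Fix $\zeta<\ck$, and write $M,\mu,\tau$ for $M_\zeta,\mu_\zeta,\tau_\zeta$. A fixed recursive well-ordering provides definitions of the ordinals $\leq1+\zeta$ that are correct in all $\omega$-models of $\ZF$. Let $T$ be the recursive theory
$$\ZF+V=L+\text{``$\aleph_\zeta$ exists''}+\text{``no $L_\alpha$ satisfies $\ZF+\aleph_\zeta$ exists''}.$$
Its only transitive model is $M$. Let $Y\subseteq2^\omega$ be the effectively closed set of complete consistent extensions of $T$.

A \emph{term} is a description ``the $<_L$-least set satisfying $\varphi$, or $\emptyset$ if there is none''. For $x\in Y$, the values of the terms in any model of $x$ form an elementary submodel $\mathcal M_x$, unique up to isomorphism. Any first order statement about terms in $\mathcal M_x$ is a clopen condition on $x$.

If the ordinals of $\mathcal M_x$ are well-founded, then $\mathcal M_x\cong M$ and $x=\tau$. Conversely, $\mathcal M_\tau$ embeds in $M$, so it is well-founded and isomorphic to $M$. Thus every element of $M$ is definable in $M$, the reals of $M$ are recursive in $\tau$, and $\mu<\omega_1^\tau$.

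\begin{lem}\label{wf}
For each term $t$, the set $O_t:=\{x\in Y\mid t\text{ is a well-founded ordinal of }\mathcal M_x\}$ is in $\mathbf\Lambda_\zeta$.
\end{lem}

\head{Proof.} Let $Y_t$ be the clopen subset of $Y$ on which $\mathcal M_x$ satisfies ``$t$ is an infinite ordinal''. On $Y\setminus Y_t$, the set $O_t$ is defined by the open condition ``$t$ equals some numeral''. So we work in $Y_t$.

\pt We attach to each infinite ordinal $\beta$ a structure $\mathcal S_\beta$ with domain $\beta+1$. For infinite $\alpha\leq\beta$, let $\|\alpha\|$ be the least ordinal mapped onto $\alpha$ by a function in $J_{\beta+1}$, and let $f_\alpha$ be the $<_L$-least such function. For $\gamma,\gamma'<\|\alpha\|$, put
$$\gamma<_\alpha\gamma'\ \Leftrightarrow\ f_\alpha(\gamma)<f_\alpha(\gamma').$$
The relation $<_\alpha$ has rank $\alpha$, so it determines $\alpha$. Put $\lev(\alpha):=1+\nu$ if $\|\alpha\|$ is the $\aleph_\nu$ of $J_{\beta+1}$, and $\lev(n):=0$ for finite $n$. Every $\gamma<\|\alpha\|$ has a smaller level than $\alpha$.

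If $\beta<\mu$, then $\lev(\beta)\leq1+\zeta$. Otherwise the $\aleph_{\zeta+1}$ of $J_{\beta+1}$ would be some $\kappa\leq\beta$, and $L_\kappa$ would satisfy $\ZF+$ ``$\aleph_\zeta$ exists'', by Theorem \ref{jen}. We call the countably many structures $\mathcal S_\beta$ with $\beta<\mu$ \emph{standard}.

For $x\in Y_t$, let $\mathcal S^x$ be the structure $\mathcal S_t$ computed in $\mathcal M_x$. Suppose that $t$ is well-founded, of order type $\beta$. Then $\mathcal M_x$ is an $\omega$-model, the last axiom of $T$ gives $\beta<\mu$, and $\mathcal S^x\cong\mathcal S_\beta$ by absoluteness.

\pt For $\eta<1+\zeta$ we define countably many properties of an element of such a structure, the \emph{labels} of level $\eta$. They will be invariant under isomorphism, and satisfy the following.

\smallskip
(i) In a standard structure, each element of level $\eta$ has a label of level $\eta$.

(ii) In a standard structure, no label holds of two distinct elements.

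(iii) If $P$ has level $\eta$ and $a$ is a term, then $\{x\in Y_t\mid P(a)\text{ holds in }\mathcal S^x\}$ is $\bP\eta$ (clopen if $\eta=0$).

\smallskip\noindent The labels of level $0$ are the properties ``$a=n$'', for $n\in\omega$. Let $\eta\geq1$, and let $\alpha$ have level $\eta$ in a standard $\mathcal S_\beta$. Let $X$ be the set of pairs $(P,P')$ of labels of level $<\eta$ such that $P(\gamma)$, $P'(\gamma')$ and $\gamma<_\alpha\gamma'$ hold in $\mathcal S_\beta$ for some $\gamma,\gamma'$. The label $P_{\beta,\alpha}(a)$ says:

\begin{quote}
$\lev(a)=\eta$, and for all $b,b'<\|a\|$ and all labels $P,P'$ of level $<\eta$ such that $P(b)$ and $P'(b')$, we have $b<_ab'\Leftrightarrow(P,P')\in X$.
\end{quote}

By (ii) for the lower levels, $\alpha$ satisfies $P_{\beta,\alpha}$ in $\mathcal S_\beta$. This gives (i). If $a$ and $a'$ satisfy $P_{\beta,\alpha}$ in some standard structure, then $\|a\|=\|a'\|$. By (i) for the lower levels, $<_a$ and $<_{a'}$ coincide, so $a=a'$. This gives (ii). The complement of the set in (iii) is a countable union of sets that are clopen or in $\bigcup_{\eta'<\eta}\bP{\eta'}$. This gives (iii).

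\pt For a standard $\mathcal S_\beta$ and a label $P$, put $h_\beta(P):=f_\beta(\gamma)$ if some $\gamma<\|\beta\|$ satisfies $P$ in $\mathcal S_\beta$, and $h_\beta(P):=0$ otherwise. This is well defined by (ii). Consider the following conditions on $x\in Y_t$.

\smallskip
(G) Each $b<\|t\|$ satisfies $\lev(b)=\eta$ for some $\eta<1+\zeta$. Moreover, for each $\eta<1+\zeta$, each $b<\|t\|$ of level $\eta$ has a label of level $\eta$.

\smallskip
(S) There is a standard $\mathcal S_\beta$ such that $h_\beta(P)<h_\beta(P')$ whenever $P(b)$, $P'(b')$ and $b<_tb'$.

\smallskip\noindent If $t$ is well-founded, then $\mathcal S^x$ is isomorphic to a standard structure, and both conditions hold. Conversely, assume (G) and (S), and choose a label $P_b$ for each $b<\|t\|$. The map $b\mapsto h_\beta(P_b)$ shows that $<_t$ is well-founded. As $f_t$ is onto $t$, the ordinal $t$ is well-founded too.

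By (iii), condition (S) is $\bS{1+\zeta+1}$. Condition (G) is the conjunction of a $\bP2$ condition and of one $\bP{\eta+2}$ condition for each $\eta<1+\zeta$. So it is $\bP{1+\zeta+1}$, and it is $\bP\zeta$ if $\zeta$ is a limit. In all cases $O_t\in\mathbf\Lambda_\zeta$.\fin

\begin{lem}\label{check}
There is a recursively enumerable graph with a vertex $\rho$ such that $E_\rho=2^\omega\setminus\{\tau\}$, and $\neg E_v\in\mathbf\Lambda_\zeta$ for all $v$.
\end{lem}

\head{Proof.} The vertices are $\rho$, $\top$ and the terms. For all $x$ we put $\top\to_x\top$ and $\rho\to_xt$. We put $t\to_x\top$ if $x\notin Y$, and $t\to_xt'$ if the sentence ``$t$ is an ordinal and $t'\in t$'' belongs to $x$.

Then $E_\top=2^\omega$. The set $\neg E_t$ is the union of $O_t$ and of the clopen part of $Y$ where $t$ is not an ordinal, so it is in $\mathbf\Lambda_\zeta$. Finally, $x\notin E_\rho$ means that $x\in Y$ and that all the ordinals of $\mathcal M_x$ are well-founded, that is, $x=\tau$.\fin

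\head{Proof of Theorem \ref{exist}.} Take the partition given by Lemma \ref{split}, and let $I$ be the set of those $s$ in it for which $B_s$ is not elementary. As $B\notin\mathbf\Lambda_\zeta$, there is $s^*\in I$ with $B_{s^*}\notin\mathbf\Lambda_\zeta$. For $s\in I$, apply Lemma \ref{graph} to $B_s$ and $\beta:=\tau$, and give the colour $s$ to the vertices obtained.

We assemble one graph, whose input is a pair $(x,y)\in2^\omega\times2^\omega$, identified with a point of $2^\omega$. It contains the graph of Lemma \ref{check}, reading $x$, with colour $s^*$. It contains the graphs just chosen, reading $y$, their edges being enumerated with the oracle $x$ in place of $\tau$. It also has an edge from each vertex of the latter graphs to $\rho$. This graph is recursively enumerable. After adding isolated vertices and renaming, its vertex set is $\omega\times I$.

The sets attached to the vertices from Lemma \ref{check} have their complements in $\mathbf\Lambda_\zeta$, so they reduce to $B_{s^*}$ by Wadge's lemma. The set attached to a vertex $v$ of the graph for $B_s$ is now
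$$E'_v=\{(x,y)\mid x\neq\tau\text{ or }y\in E_v\}.$$
By Lemma \ref{open}, $E'_v\leq_WB_s$. So Theorem \ref{sim} gives a one-counter language $A$ with $A^\infty\leq_WB$.

As $E_v\leq_WE'_v\leq_WA^\infty$, we have $B_s\leq_WA^\infty$ for $s\in I$. The elementary pieces of the partition reduce to $B_{s^*}$. Hence $B\leq_WA^\infty$.

Finally, $\{\tau\}$ is a recursive preimage of $\neg A^\infty$. If $A^\infty$ had a Borel code in $M$, then $\tau$ would be in $M$, by $\Ana$ absoluteness. It would then be definable in $M$, contradicting Tarski's theorem on the undefinability of truth.\fin

\section{Proof of Theorem \ref{bound}.}

\noindent\underline{\bf Ranks, conditions and types.}

\pt Fix $A\subseteq2^{<\omega}$. For $x\notin A^\infty$ we define, by well-founded recursion,
$$\rk(x):=\sup\{\rk(x-a)+1\mid a\in A,\ a\prec x\}.$$
Let $Z_\alpha:=\{x\notin A^\infty\mid\rk(x)=\alpha\}$. If $w$ codes the countable ordinal $\alpha$, then $Z_\alpha$ and $\bigcup_{\alpha'<\alpha}Z_{\alpha'}$ are $\Hyp(A,w)$, uniformly.

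A word of rank greater than $\alpha$ has a tail of rank $\alpha$. So \emph{the ranks form an initial segment of the ordinals}. In particular, if $Z_\alpha=\emptyset$, then $A^\infty$ is $\Hyp(A,w)$.

\pt Let $M$ be a countable transitive model of $\ZF$ with $A\in M$. A \emph{condition} is a triple $p=(\gamma,\dot x,u)\in M$, where $\gamma$ is an infinite ordinal, $\dot x$ is a name for the forcing $\gamma^{<\omega}$, and $u\in\gamma^{<\omega}$ forces over $M$ that $\dot x\in2^\omega\setminus A^\infty$. We write $q\leq p$ if $q$ is obtained from $p$ by extending $u$.

For $w\in2^{<\omega}$, we say that $p$ \emph{reaches} $(w,\alpha)$ if $u$ forces that $w\prec\dot x$, $\dot x-w\notin A^\infty$ and $\rk(\dot x-w)\geq\alpha$.

The $M$-generic $g\in\gamma^\omega$ form a dense $G_\delta$ subset of the Polish space $\gamma^\omega$. Each $M[g]$ is a transitive model of $\ZF$ in which $\gamma$ is countable, and it computes ranks and $\Ana$ statements correctly. Therefore
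$$\text{if }\omega\leq\gamma\in M\text{ and }Z_\gamma\neq\emptyset\text{, then some condition forces }\rk(\dot x)=\gamma.\eqno(3)$$

The value $\dot x^g$ depends continuously on the generic $g\in N_u$. We say that $p$ \emph{secures} a Borel set $X$ if $\dot x^g\in X$ for comeager many $g\in N_u$. The set $X$ need not be coded in $M$.

\pt Let $\tp_0(p)$ be the longest word $s$ with $|s|\leq|u|$ such that $u$ forces $s\prec\dot x$. For $1\leq\eta\in M$, the \emph{type} of level $\eta$ of $p$ is
$$\tp_\eta(p):=\big(\tp_0(p),\ \{(\eta',\tp_{\eta'}(q))\mid\eta'<\eta,\ q\leq p\}\big).$$
This definition is carried out in $M$. By induction on the countable ordinals $\nu$ of $M$, if $\beth_\nu$ exists in $M$, then the types of level $<1+\nu$ form a set of size at most $\beth_\nu$ in $M$.

\pt A \emph{piece} of level $0$ is a set $N_s\subseteq2^\omega$, and a piece of level $\eta\geq1$ is a $\bP\eta$ set. A piece is always given with its level. We write $p\models N_s$ at level $0$ if $s\prec\tp_0(p)$, and $p\models X$ at the other levels if $p$ secures $X$. In both cases $p\models X$ implies that $p$ secures $X$, and that $q\models X$ for $q\leq p$.

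\begin{lem}\label{types}
(a) If $p$ secures a countable union of pieces $X_j$, then $q\models X_j$ for some $j$ and some $q\leq p$.

\smallskip\noindent (b) If $\tp_\eta(p)=\tp_\eta(p')$ and $X$ has level at most $\eta$, then $p\models X\Leftrightarrow p'\models X$.
\end{lem}

\head{Proof.} (a) By the Baire property, some $q\leq p$ secures some $X_j$. If $X_j=N_s$ has level $0$, we extend $q$ along a generic until $s\prec\tp_0(q)$.

(b) This is clear for pieces of level $0$. For the others we may assume that the level is $\eta$, and we use induction on $\eta$. A closed set $X$ is secured by $p$ if and only if it meets $N_{\tp_0(q)}$ for all $q\leq p$. If $\eta\geq2$, write $X=\neg\bigcup_nX_n$ with $X_n\in\bP{\eta_n}$ and $1\leq\eta_n<\eta$. By the Baire property, $p$ secures $X$ if and only if no $q\leq p$ secures any $X_n$. By the induction hypothesis, this depends only on $\tp_\eta(p)$.\fin

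\noindent\underline{\bf The main argument.}

\medskip If there are more ranks than types, then we can raise the rank of a tail without changing the type. Doing so infinitely often produces an element of $A^\infty$.

\begin{lem}\label{main}
Let $\nu$ be countable in $M$, and let $\theta$ be either an uncountable regular cardinal of $M$ or the height of $M$. Assume that the types of level $<1+\nu$ form a set of size $<\theta$ in $M$. Let $\mathcal Q$ be a class of conditions, definable in $M$ with parameters and closed under extension. Assume that for each $\alpha<\theta$ some member of $\mathcal Q$ reaches $(\emptyset,\alpha)$. Then every $\bP{1+\nu+1}$ set $D$ secured by all members of $\mathcal Q$ meets $A^\infty$.
\end{lem}

\head{Proof.} For $\eta<1+\nu$, a type $\sigma$ of level $\eta$ and $w\in2^{<\omega}$, consider the set of $\alpha<\theta$ such that some $p\in\mathcal Q$ with $\tp_\eta(p)=\sigma$ reaches $(w,\alpha)$. It is an initial segment of $\theta$. By the regularity of $\theta$, or by replacement in $M$, those of these segments that are bounded are all included in one ordinal $\alpha^*<\theta$. This gives the following.

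\begin{quote}
$(*)$ If $p\in\mathcal Q$ reaches $(w,\alpha^*)$ and $\eta<1+\nu$, then some $p'\in\mathcal Q$ with $\tp_\eta(p')=\tp_\eta(p)$ reaches $(w,\alpha^*+1)$.
\end{quote}

\pt Write $D=\bigcap_i\bigcup_jD_{i,j}$, where the $D_{i,j}$ are pieces of level $<1+\nu$. Write each piece $X$ of positive level as $\bigcap_i\bigcup_jX_{i,j}$, with pieces $X_{i,j}$ of smaller level.

Working outside $M$, we construct conditions $p_k\in\mathcal Q$, words $a_k\in A$, and finite sets $\mathcal F_0\subseteq\mathcal F_1\subseteq\ldots$ of pieces of level $<1+\nu$. With $w_k:=a_0\ldots a_{k-1}$, we require that $p_k$ reaches $(w_k,\alpha^*)$ and that $p_k\models X$ for each $X\in\mathcal F_k$. We do not require $p_{k+1}\leq p_k$.

Step $k$ treats one pair $(X,i)$, where $i\in\omega$ and $X$ is $D$ or a member of $\mathcal F_k$ of positive level. A bookkeeping ensures that every such pair is eventually treated.

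We start with $\mathcal F_0:=\emptyset$ and some $p_0$ reaching $(\emptyset,\alpha^*)$. At step $k$, let $\eta<1+\nu$ bound the levels in $\mathcal F_k$, and apply $(*)$ to $p_k$ and $w_k$ to get $p'$. By Lemma \ref{types}.(b), $p'\models X'$ for each $X'\in\mathcal F_k$. Also $p'$ secures $D$, since $p'\in\mathcal Q$.

As $p'$ reaches $(w_k,\alpha^*+1)$, some $q\leq p'$ reaches $(w_ka_k,\alpha^*)$ for some $a_k\in A$. If $(X,i)$ is the pair to be treated, then $q$ secures $\bigcup_jX_{i,j}$. Lemma \ref{types}.(a) gives $j$ and $p_{k+1}\leq q$ with $p_{k+1}\models X_{i,j}$. We put $\mathcal F_{k+1}:=\mathcal F_k\cup\{X_{i,j}\}$.

\pt Let $x:=a_0a_1\ldots\in A^\infty$. If $N_s\in\mathcal F_k$ has level $0$, then for $m\geq k$ the condition $p_m$ forces both $s$ and $w_m$ to be prefixes of its name. So $x\in N_s$. Since all pairs are treated, an induction on the level shows that $x$ belongs to every member of $\bigcup_k\mathcal F_k$. For the same reason $x\in D$.\fin

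\begin{lem}\label{avoid}
Let $\nu$ and $\theta$ be as in Lemma \ref{main}, with $\theta\in M$. If $p$ reaches $(\emptyset,\theta)$ and $S\in\bS{1+\nu+2}$ is disjoint from $A^\infty$, then $p$ secures $\neg S$.
\end{lem}

\head{Proof.} Otherwise some $q\leq p$ secures a $\bP{1+\nu+1}$ subset of $S$. This contradicts Lemma \ref{main}, applied to the set of extensions of $q$.\fin

\head{Proof of Theorem \ref{bound}.} Take $M:=M_\zeta$. By G\"odel's condensation argument, $M$ satisfies $\beth_\nu=\aleph_\nu$ for $\nu\leq\zeta$. Suppose that $Z_\gamma\neq\emptyset$ for all $\gamma<\mu_\zeta$. By (3), each $(\emptyset,\alpha)$ with $\alpha<\mu_\zeta$ is reached by a condition.

\pt If $\zeta$ is zero or a limit, then $D:=\neg A^\infty$ is $\bP{1+\zeta+1}$ and is secured by all conditions. This contradicts Lemma \ref{main} with $\nu:=\zeta$ and $\theta:=\mu_\zeta$.

\pt If $\zeta=\nu+1$, write $\neg A^\infty=S\cup D$ with $S\in\bS{1+\nu+2}$ and $D\in\bP{1+\zeta+1}$. Let $\mathcal Q$ be the class of conditions reaching $(\emptyset,\aleph_\zeta^M)$. By Lemma \ref{avoid}, its members secure $\neg S$, and hence $D$. This contradicts Lemma \ref{main}, applied to $\mathcal Q$ with $\zeta$ in place of $\nu$ and $\theta:=\mu_\zeta$.

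\pt So $Z_\gamma=\emptyset$ for some infinite $\gamma<\mu_\zeta$. The $\varSigma^1_2(A)$ statement ``some real $w$ codes an ordinal $\alpha$ with $Z_\alpha=\emptyset$'' therefore holds in $M[g]$, for generic $g\in\gamma^\omega$. It holds in $M$ by Shoenfield's theorem, whose proof does not use the power set axiom. A witness $w\in M$ is a true witness, by $\varPi^1_1$ absoluteness. So $A^\infty$ is $\Hyp(A,w)$. By the Suslin--Kleene theorem it has a Borel code recursive in $(A,w)$, and this code is in $M$.\fin

\head{Proof of Corollary \ref{exact}.} We begin with two observations, for $\zeta<\ck$ and $1\leq\xi<\ck$.

\pt \emph{If $1\leq\eta\leq\mu_\zeta$, then $D_\eta(\bS\xi)$ has a complete set $H\in\Hyp(\tau_\zeta)$.} Take a hyperarithmetical universal $\bS\xi$ set $\mathcal U$, and a well-ordering of type $\eta$ on a set of integers, recursive in $\tau_\zeta$. Let $H$ be the set of $((\gamma_n)_n,y)$ such that the least $n$, in this well-ordering, with $y\in\mathcal U_{\gamma_n}$ exists and has a rank of parity opposite to that of $\eta$. This set is universal for $D_\eta(\bS\xi)$, hence complete.

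\pt \emph{If $A$ is recursive, $\xi\leq1+\zeta$ and $A^\infty\in\bD{\xi+1}$, then $A^\infty\in D_{\eta}(\bS\xi)$ for some $\eta<\mu_\zeta$.} Indeed, $A^\infty\in\bS{1+\zeta+1}$, so it has a Borel code in $M_\zeta$ by Theorem \ref{bound}. By Theorem \ref{lou}, both $A^\infty$ and its complement have $\bS{\xi+1}$ codes in $M_\zeta$. The proof of the Hausdorff--Kuratowski theorem \cite[22.27]{Kec} can be carried out on codes in $\ZF$. So $M_\zeta$ contains an ordinal $\eta$ and codes for an $\eta$-sequence of $\bS\xi$ sets whose difference is $A^\infty$. This equality between Borel sets is absolute.

\medskip\noindent (a) Clearly (1) implies (2). As the difference hierarchy is strict, the second observation shows that (2) implies (3). If (3) holds, then a $D_{\mu_\zeta}(\bS\xi)$-complete set is not in $\mathbf\Lambda_\zeta$, so the first observation and Theorem \ref{exist} give (1).

\medskip\noindent (b) If $\eta<\mu_n$, apply Theorem \ref{exist} with $\zeta:=n$ to a $D_\eta(\bS{n+3})$-complete set in $\Hyp(\tau_n)$. Conversely, if $A$ is recursive and $A^\infty$ is $D_\eta(\bS n)$-complete, then $\eta<\mu_n$ by the second observation.

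\medskip\noindent (c) Let $H\in\Hyp(\tau_\zeta)$ be $D_{\mu_\zeta}(\bS\xi)$-complete, and let $U\subseteq2^\omega\times2^\omega$ be a $\Ana$ set with $U_{\tau_\zeta}=H$. By Lemma \ref{check}, $\{(x,y)\mid x\neq\tau_\zeta\text{ or }(x,y)\in U\}$ is $\Ana$. By Lemma \ref{open}, it is Wadge equivalent to $H$. The theorem of \cite{Fin06} quoted in the introduction gives the automaton.\fin

\head{Question.} Consider the Wadge degrees in $\mathbf\Lambda_{\zeta+1}\setminus\mathbf\Lambda_\zeta$. Such a degree contains the $\omega$-power of a recursive dictionary if it has a member in $\Hyp(\tau_\zeta)$, and only if it has a member coded in $M_{\zeta+1}$. Our results do not decide the degrees in between. Which of them are reached?

\section{On non-Borel $\omega$-powers.}

\head{Proof of Theorem \ref{nonborel}.} (a) As $A^\infty$ is not Borel, $Z_\alpha\neq\emptyset$ for all $\alpha<\omega_1$. Fix $\nu<\omega_1$ and a regular cardinal $\kappa>\beth_\nu^+$. Let $M$ be the transitive collapse of a countable elementary submodel of $H(\kappa)$ containing $A$ and $\nu$, and let $\theta:=(\beth_\nu^+)^M$. By (3), some condition $p$ forces $\rk(\dot x)=\theta$.

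If $S\in\bS{1+\nu+2}$ is disjoint from $A^\infty$, then $p$ secures $\neg S$ by Lemma \ref{avoid}. It also secures the Borel set $Z_\theta$, so $Z_\theta\not\subseteq S$. By Theorem \ref{lsr}, every $\bS{1+\nu+2}$ set reduces to $A^\infty$. Since $\nu$ is arbitrary, (a) follows.

\medskip\noindent (b) If $\omega_1^{L[\beta]}=\omega_1$, then there is an uncountable co-analytic set $C\subseteq2^\omega$ with no perfect subset \cite[Chapter 25]{Jec}. Its complement is analytic and not Borel. Suppose that it is Wadge equivalent to an $\omega$-power. Let $P_\infty$ be the set of sequences with infinitely many $1$'s. By (a), $P_\infty=f^{-1}(C)$ for some continuous $f$. The analytic set $f[P_\infty]\subseteq C$ is countable, so $P_\infty=f^{-1}(f[P_\infty])$ is $\bS2$. This contradicts Baire's theorem.

If there is a measurable cardinal, then Boolean combinations of analytic games are determined, by a theorem of Martin. So every non-Borel analytic subset of $2^\omega$ is analytic-complete \cite[26.B]{Kec}, and is Wadge equivalent to the analytic-complete $\omega$-power of \cite{Fin03}.\fin

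\head{Question.} By (b), the statement that every non-Borel analytic set is Wadge equivalent to an $\omega$-power implies that $\omega_1$ is inaccessible in $L$. Does it imply that $0^\sharp$ exists?

\end{document}
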